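\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[margin=2.54cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dem}{d_{\mathrm{EM}}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bJ}{\boldsymbol{J}}
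\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bLambda}{\boldsymbol{\Lambda}}
\newcommand{\Repair}{\textsf{Repair}}
\newcommand{\Estimate}{\textsf{Estimate-Distance}}

\title{A Short Proof that Testing Implies Estimation for\\ Index-Invariant Properties in the Huge Object Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Huge Object model [Goldreich and Ron, TheoretiCS 23], an algorithm draws samples from a distribution over $\zo^n$ and pays for every bit of them that it reads.

Chakraborty et al.\ [STOC 25] developed a regularity method for this model. They used it to prove that if an index-invariant property is testable with a constant number of queries, then the distance from it can be estimated with a constant number of queries.

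We give a short, self-contained proof of their theorem. Our estimator approximately reconstructs its samples, up to a permutation of the indices, and reports the distance of their empirical distribution from the property. The analysis rests on one lemma, which follows from the chain rule for entropy. The query bound improves from triply to doubly exponential in the complexity of the tester, and it holds for every $n$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

A property tester distinguishes inputs that have a property from inputs that are far from having it. A distance estimator does more: it approximates the distance from the property on every input. We study the relation between these tasks in the \emph{Huge Object model} of Goldreich and Ron~\cite{GR23}. Here the input is a distribution over $\zo^n$, its samples are read one bit at a time, and the distance between distributions is the Earth Mover distance.

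A property is \emph{index-invariant}~\cite{CFGMS23} if it is preserved when the same permutation is applied to the coordinates of all strings. Chakraborty, Fischer, Ghosh, Levi, Mishra and Sen~\cite{CFGLMS25} proved the following about such properties.

\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]\label{thm:informal}
Suppose that an index-invariant property can be tested, for every proximity parameter, with a number of queries independent of $n$. Then the distance from the property can be estimated to within any fixed additive error with a number of queries independent of $n$.
\end{theorem}

Their estimator has error $\eps$ and starts from a tester with proximity parameter $\Omega(\eps)$ that uses $s$ samples and $q$ queries. It makes $\exp(\exp(2^q\cdot\mathrm{poly}(s,q,1/\eps)))$ queries, provided that $n\ge 2^{\mathrm{poly}(2^q,s,1/\eps)}$.

The purpose of this paper is to give a simpler proof. Beyond elementary probability, we use only Pinsker's inequality and the fact that conditioning does not increase entropy. The proof gives the bound $\exp(\exp(O(q^3s^4/\eps^4)))$, with no condition on $n$.

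\subsection{Technical overview}

\subsubsection{Local closeness}
Call two distributions \emph{locally close} if, for most short tuples of indices, their projections on the tuple are close in variation distance. A tester for an index-invariant property $\calP$ may as well query random indices, so it cannot tell such distributions apart. Hence anything that is locally close to a member of $\calP$ is close to $\calP$ in Earth Mover distance.

\subsubsection{Local repairs}
We extend this to show that any two locally close distributions $\mu$ and $\mu'$ have nearly the same distance from $\calP$. Couple $\bx\sim\mu$ optimally with $\by\sim\tau$, where $\tau\in\calP$ is closest to $\mu$, and think of $\by$ as a repaired version of $\bx$. We imitate this repair by a procedure in which each output bit depends on few input bits.

Two entropy estimates make this possible. First, once $\bx$ and $\by$ are revealed on $k$ random indices, $q$ further bits of $\by$ behave as if each were drawn independently, using only the revealed bits and the corresponding bit of $\bx$. Second, the $k$ revealed bits of $\by$ can be replaced by a guess based on $K\ge k$ bits of $\bx$.

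Since the procedure is local, it acts on $\mu'$ almost as it acts on $\mu$. It changes about the same fraction of the bits, and its output is locally close to $\tau$, and therefore close to $\calP$.

\subsubsection{Distance estimation algorithm}
The empirical distribution of a large constant number $m$ of samples is locally close to $\mu$, so it suffices to find its distance from $\calP$. Write the samples as the rows of an $m\times n$ matrix. By index-invariance, that distance depends only on how often each of the $2^m$ possible columns occurs, and we learn these frequencies by reading random columns.

\subsection{Relation to prior works}

Distance estimation was introduced by Parnas, Ron and Rubinfeld~\cite{PRR06}. It does not follow from testability for general properties of strings~\cite{FF06}, but it does for dense graphs, by a theorem of Fischer and Newman~\cite{FN07}. Lov\'asz and Szegedy~\cite{LS10} viewed the graph theorem as a continuity statement about the distance from a testable property, and we take the same view here.

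The bounds for graphs were improved by Gishboliner, Kushnir and Shapira~\cite{GKS23}, and were recently made polynomial by Carenini and Seth~\cite{CS26}. The latter proof combines a penalized objective, a counting lemma, a weak regularity lemma adapted to the tester, and the subsampling theorem for constraint satisfaction problems of~\cite{BCCFM26}. Their theorem is stated for the dense graph model. We use none of these ingredients, and we do not obtain a polynomial bound.

The only earlier proof of Theorem~\ref{thm:informal} that we know of is the one in~\cite{CFGLMS25}. It introduces decompositions of a distribution, called detailings, and relates three notions of regularity for them. Its algorithm searches for a robust detailing, estimates its statistics, and enumerates quantized statistics of possible targets. Our algorithm has no decomposition to find or to measure. Still, two ideas of that proof have counterparts in our analysis: conditioning on sets of indices of two different sizes, and modifying the coordinates of a sample independently given a short label.

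Our choice of $k$ is a version of the \emph{pinning}, or \emph{correlation rounding}, argument of Montanari~\cite{Mon08} and of Raghavendra and Tan~\cite{RT12}. The same use of the chain rule and Pinsker's inequality appears in information-theoretic proofs of de Finetti theorems~\cite{BH13,BGK23}. Coja-Oghlan and Hahn-Klimroth~\cite{CH21} treat pinning as a weak regularity lemma for distributions on the cube, and prove a sampling theorem for a metric related to our local distance. Finally, we take two ideas from~\cite{CFGMS23}: making a tester query random indices, which follows~\cite{GT03}, and recovering a few strings up to a permutation from their column frequencies. We prove what we need of all of these.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} has the definitions and three standard facts. Section~\ref{sec:repair} proves the main lemma, on local repairs. Section~\ref{sec:estimation} presents the estimator and proves the theorem.

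\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$ and set random variables in boldface. For a sequence $u_1,u_2,\ldots$ we write $u_{\le k}=(u_1,\ldots,u_k)$, and similarly $u_{<k}$. For $x\in\zo^n$ and $J=(j_1,\ldots,j_r)\in[n]^r$, let $x_J=(x_{j_1},\ldots,x_{j_r})$. The distribution of $\bx_J$ for $\bx\sim\mu$ is denoted by $\mu|_J$.

\subsection{Distribution distances}

The \emph{variation distance} is $\dtv(\mu,\tau)=\frac12\sum_w|\mu(w)-\tau(w)|$. For random variables, it refers to their distributions. It does not increase when the same randomized map is applied to both arguments.

\begin{definition}[Earth Mover distance]
For distributions $\mu,\tau$ over $\zo^n$, let $\dem(\mu,\tau)$ be the minimum, over all couplings $(\bx,\by)$ of $\mu$ and $\tau$, of the expected fraction of indices on which $\bx$ and $\by$ differ.
\end{definition}

This is a metric, and $\dem\le\dtv$.

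\begin{definition}[Local distance]
For distributions $\mu,\tau$ over $\zo^n$ and a uniformly random $\bJ\in[n]^r$, let
\[
\Delta_r(\mu,\tau)=\Ex_{\bJ}\big[\dtv(\mu|_{\bJ},\tau|_{\bJ})\big].
\]
Equivalently, $\Delta_r(\mu,\tau)=\dtv\big((\bJ,\bx_{\bJ}),(\bJ,\by_{\bJ})\big)$, where $\bx\sim\mu$ and $\by\sim\tau$ are independent of $\bJ$.
\end{definition}

\subsection{The testing model}

An algorithm in the Huge Object model knows $n$, draws independent samples from an unknown distribution $\mu$ over $\zo^n$, and makes \emph{queries}, each of which reveals one chosen bit of one sample. Its computation is not restricted.

We fix $n$ throughout. A \emph{property} $\calP$ is a nonempty compact set of distributions over $\zo^n$, and $\dem(\mu,\calP)=\min_{\tau\in\calP}\dem(\mu,\tau)$. By the triangle inequality,
\begin{equation}\label{eq:lipschitz}
|\dem(\mu,\calP)-\dem(\mu',\calP)|\le\dem(\mu,\mu').
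\end{equation}

\begin{definition}[$\eps$-tester]
An \emph{$\eps$-tester} for $\calP$ accepts every $\mu\in\calP$ with probability at least $2/3$, and accepts every $\mu$ with $\dem(\mu,\calP)>\eps$ with probability at most $1/3$. It may be adaptive. We use positive integers $s$ and $q$ for bounds on its numbers of samples and queries.
\end{definition}

\begin{definition}[Index-invariant property]
A property $\calP$ is \emph{index-invariant} if $\mu|_{(\pi(1),\ldots,\pi(n))}\in\calP$ for every $\mu\in\calP$ and every permutation $\pi$ of $[n]$.
\end{definition}

For such a property, permuting the indices of $\mu$ does not change $\dem(\mu,\calP)$. The proof of the theorem uses the tester only through the next lemma, which is the canonical tester argument of~\cite{CFGMS23}.

\begin{lemma}\label{lem:tester}
Let $\calP$ be an index-invariant property that has an $\eps$-tester with $s$ samples and $q$ queries, where $n\ge q^2$. If $\tau\in\calP$ and $\Delta_q(\tau,\tau')<\frac1{6s}$, then $\dem(\tau',\calP)\le\eps$.
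\end{lemma}

\begin{proof}
Pass the tester's queries through a uniformly random permutation of $[n]$. By index-invariance, the result is still an $\eps$-tester. The permutation can be generated as it is needed: draw a uniformly random tuple $\bJ$ of $q$ distinct indices, and send the $i$-th distinct index requested by the tester to the $i$-th entry of $\bJ$. Given $\bJ=J$, the tester sees only the restrictions of its $s$ samples to $J$, so its acceptance probabilities on $\tau$ and $\tau'$ differ by at most $s\cdot\dtv(\tau|_J,\tau'|_J)$.

Since $n\ge q^2$, at least half of the tuples in $[n]^q$ have distinct entries. Averaging over $\bJ$ therefore bounds the difference by $2s\cdot\Delta_q(\tau,\tau')<1/3$. So $\tau'$ is accepted with probability greater than $1/3$, which implies $\dem(\tau',\calP)\le\eps$.
\end{proof}

\subsection{Two probabilistic inequalities}

\begin{lemma}[Empirical distributions]\label{lem:empirical}
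If $\widetilde{\boldsymbol{\nu}}$ is the empirical distribution of $m$ independent samples from a distribution $\nu$ over a finite set $\Omega$, then $\Ex[\dtv(\widetilde{\boldsymbol{\nu}},\nu)]\le\frac12\sqrt{|\Omega|/m}$.
\end{lemma}

\begin{proof}
Each $\widetilde{\boldsymbol{\nu}}(w)$ has mean $\nu(w)$ and variance at most $\nu(w)/m$, so $\Ex|\widetilde{\boldsymbol{\nu}}(w)-\nu(w)|\le\sqrt{\nu(w)/m}$. Sum over $w$ and apply the Cauchy--Schwarz inequality.
\end{proof}

Let $H$ denote Shannon entropy, with logarithms to base $2$. We use Pinsker's inequality in the weak form $\dtv(\nu,\nu')^2\le\Ex_{\bw\sim\nu}[\log(\nu(\bw)/\nu'(\bw))]$; see~\cite{CT06}.

\begin{lemma}[Resampling]\label{lem:resample}
Let $\bC$ and $\bZ=(\bZ_1,\ldots,\bZ_p)$ be random variables with finite ranges, and let $\bN_1,\ldots,\bN_p$ be functions of $\bC$. Given $\bC$, draw $\bZ'_1,\ldots,\bZ'_p$ independently, each $\bZ'_i$ from the conditional distribution of $\bZ_i$ given the value of $\bN_i$. Then
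\[
\dtv\big((\bC,\bZ),(\bC,\bZ')\big)^2\le\sum_{i=1}^p\Big(H(\bZ_i\mid\bN_i)-H(\bZ_i\mid\bC,\bZ_{<i})\Big).
\]
\end{lemma}

\begin{proof}
Let $(c,z)$ be in the support of $(\bC,\bZ)$, and let $N_i(c)$ be the value of $\bN_i$ when $\bC=c$. Then
\[
\frac{\Pr[\bC=c,\ \bZ=z]}{\Pr[\bC=c,\ \bZ'=z]}=\prod_{i=1}^p\frac{\Pr[\bZ_i=z_i\mid\bC=c,\ \bZ_{<i}=z_{<i}]}{\Pr[\bZ_i=z_i\mid\bN_i=N_i(c)]}.
\]
The expected logarithm of this ratio under $(\bC,\bZ)$ is the stated sum. Now apply Pinsker's inequality.
\end{proof}

\section{Local repairs}\label{sec:repair}

In this section we show that a modification of one distribution can be imitated, at nearly the same cost, on any distribution that is locally close to it. No property or tester is involved.

\begin{lemma}[Repair lemma]\label{lem:repair}
Let $q,t$ be positive integers and let $r=2q^3t^4$. Let $\mu,\mu',\tau$ be distributions over $\zo^n$ with $\Delta_r(\mu,\mu')\le1/t$. Then there is a distribution $\tau'$ over $\zo^n$ such that
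\[
\Delta_q(\tau,\tau')\le\frac3t\qquad\text{and}\qquad\dem(\mu',\tau')\le\dem(\mu,\tau)+\frac3t.
\]
\end{lemma}

We first construct the procedure that generates $\tau'$, and then analyze it.

\subsection{The repair procedure}

Let $(\bx,\by)$ be a coupling that attains $\dem(\mu,\tau)$. Let $\bj_1,\bj_2,\ldots$ be uniform in $[n]$, independent of each other and of $(\bx,\by)$, and put
\[
\bu_i=(\bj_i,\bx_{\bj_i}),\qquad\bv_i=\by_{\bj_i}.
\]
The pairs $(\bu_i,\bv_i)$ are \emph{exchangeable}: permuting them does not change their joint distribution. We choose two integers $k\le K$ by the pigeonhole principle.

\paragraph{Choosing $k$.}
For $k\ge0$ let
\[
h(k)=H(\bv_i\mid\bu_i,\bu_{\le k},\bv_{\le k}),\qquad\text{where } i>k.
\]
By exchangeability, this does not depend on $i$. The function $h$ takes values in $[0,1]$, and it is non-increasing because conditioning does not increase entropy. The $qt^2$ differences $h(k)-h(k+q)$, for $k=0,q,\ldots,(qt^2-1)q$, sum to at most $1$. So we can fix $k<q^2t^2$ with
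\begin{equation}\label{eq:k}
h(k)-h(k+q)\le\frac1{qt^2}.
\end{equation}

\paragraph{Choosing $K$.}
Let $g(K)=H(\bv_{\le k}\mid\bu_{\le K})$, which takes values in $[0,k]$. The $q^2t^4$ differences $g(K)-g(K+q)$, for $K=k,k+q,\ldots,k+(q^2t^4-1)q$, sum to at most $k<q^2t^2$. So we can fix $K\ge k$ with $K+q\le k+q^3t^4\le r$ and
\begin{equation}\label{eq:K}
g(K)-g(K+q)\le\frac1{t^2}.
\end{equation}

The procedure $\Repair$ (Figure~\ref{fig:repair}) uses two tables of conditional distributions:
\begin{itemize}
\item $A(w)$ is the distribution of $\bv_{\le k}$ given $\bu_{\le K}=w$.
\item $B(u,w,a)$ is the distribution of $\bv_i$ given $(\bu_i,\bu_{\le k},\bv_{\le k})=(u,w,a)$. By exchangeability, it is the same for all $i>k$.
\end{itemize}
Entries whose condition has probability zero are filled with arbitrary fixed distributions. The tables are determined by the distribution of $(\bx,\by)$, and the same tables are used on every input.

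\begin{figure}[ht!]
\begin{framed}
\noindent Procedure $\Repair(z)$

\smallskip
\noindent\textbf{Input:} A string $z\in\zo^n$.\\
\textbf{Output:} A random string in $\zo^n$.
\begin{enumerate}
\item Draw $\bj_1,\ldots,\bj_K\in[n]$ uniformly and independently, and set $\bw_i=(\bj_i,z_{\bj_i})$ for $i\in[K]$.
\item\label{step:label} Draw a \emph{label} $\ba\in\zo^k$ from $A(\bw_{\le K})$.
\item\label{step:bits} For each $j\in[n]$ independently, draw output bit $j$ from $B\big((j,z_j),\bw_{\le k},\ba\big)$.
\end{enumerate}
\end{framed}
\caption{The $\Repair$ procedure. It is used only in the analysis.}\label{fig:repair}
\end{figure}

\subsection{Proof of the repair lemma}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Draw $\bx'\sim\mu'$ independently of the variables above. We run $\Repair$ with the indices $\bj_1,\ldots,\bj_K$ already drawn, so that $\bw_i=\bu_i$ when the input is $\bx$. Define three strings:
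\begin{itemize}
\item $\by^{(1)}$ is the output on $\bx$ when the label $\ba$ is replaced by the true bits $\bv_{\le k}$;
\item $\by^{(2)}=\Repair(\bx)$;
\item $\by'=\Repair(\bx')$.
\end{itemize}
Let $\tau'$ be the distribution of $\by'$. The tuple $\bI=(\bj_{K+1},\ldots,\bj_{K+q})$ is uniform in $[n]^q$ and independent of all these strings. We show that consecutive members of the following list of \emph{views} are within variation distance $1/t$:
\[
(\bI,\bx_{\bI},\by_{\bI}),\qquad(\bI,\bx_{\bI},\by^{(1)}_{\bI}),\qquad(\bI,\bx_{\bI},\by^{(2)}_{\bI}),\qquad(\bI,\bx'_{\bI},\by'_{\bI}).
\]

\medskip\noindent\emph{Drawing the bits independently.}
Apply Lemma~\ref{lem:resample} with
\[
\bC=(\bu_{\le k},\bv_{\le k},\bu_{K+1},\ldots,\bu_{K+q}),\qquad\bZ_i=\bv_{K+i},\qquad\bN_i=(\bu_{K+i},\bu_{\le k},\bv_{\le k})
\]
for $i\in[q]$. Then $H(\bZ_i\mid\bN_i)=h(k)$. The variable $(\bC,\bZ_{<i})$ is determined by $\bu_{K+i}$ together with $k+q-1$ of the pairs other than pair number $K+i$. By exchangeability, $H(\bZ_i\mid\bC,\bZ_{<i})\ge h(k+q-1)\ge h(k+q)$. So \eqref{eq:k} gives $\dtv((\bC,\bZ),(\bC,\bZ'))\le1/t$.

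Here $\bC$ determines $(\bI,\bx_{\bI})$, we have $\bZ=\by_{\bI}$, and the bits of $\bZ'$ are drawn as in Step~\ref{step:bits} with the label $\bv_{\le k}$. If an index occurs in $\bI$ more than once, copy the bit at its first occurrence to its later occurrences. This map leaves $\bZ$ unchanged and, given $\bC$, turns $\bZ'$ into a vector distributed as $\by^{(1)}_{\bI}$. Hence the first two views are within $1/t$.

\medskip\noindent\emph{Guessing the label.}
Apply Lemma~\ref{lem:resample} with $p=1$, $\bC=\bu_{\le K+q}$, $\bZ_1=\bv_{\le k}$ and $\bN_1=\bu_{\le K}$. The resampled variable is the label $\ba$ drawn by $\Repair(\bx)$, so \eqref{eq:K} gives
\[
\dtv\big((\bu_{\le K+q},\bv_{\le k}),\,(\bu_{\le K+q},\ba)\big)\le1/t.
\]
The second and third views arise from these two pairs by the same randomized map, namely Step~\ref{step:bits} performed on the indices in $\bI$. Hence they are within $1/t$.

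\medskip\noindent\emph{Changing the input.}
To generate $(\bI,z_{\bI},\Repair(z)_{\bI})$, it is enough to know $(\bj_i,z_{\bj_i})$ for $i\le K+q$. Since $K+q\le r$, the last two views arise by the same randomized map from $(\bJ,\bx_{\bJ})$ and $(\bJ,\bx'_{\bJ})$, where $\bJ=\bj_{\le r}$. Hence they are within $\Delta_r(\mu,\mu')\le1/t$.

\medskip
The first and last views are therefore within $3/t$. Dropping their middle components gives $\Delta_q(\tau,\tau')\le3/t$. Considering the event that the two strings differ at $\bj=\bj_{K+1}$, the first index of $\bI$, gives
\[
\dem(\mu',\tau')\le\Pr[\bx'_{\bj}\ne\by'_{\bj}]\le\Pr[\bx_{\bj}\ne\by_{\bj}]+\frac3t=\dem(\mu,\tau)+\frac3t.\qedhere
\]
\end{proof}

\section{The estimation algorithm}\label{sec:estimation}

We can now prove the main theorem of~\cite{CFGLMS25}, with a smaller query bound and for every $n$.

\begin{theorem}\label{thm:main}
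Let $\calP$ be an index-invariant property of distributions over $\zo^n$ and let $\eps\in(0,1)$. Suppose that $\calP$ has an $(\eps/2)$-tester with $s$ samples and $q$ queries. Then there is a non-adaptive algorithm that, given access to any distribution $\mu$ over $\zo^n$, makes at most $\exp(\exp(O(q^3s^4/\eps^4)))$ queries and outputs a number $\widetilde{\bd}$ satisfying $|\widetilde{\bd}-\dem(\mu,\calP)|\le\eps$ with probability at least $2/3$.
\end{theorem}

For a matrix $X\in\zo^{m\times n}$, let $\mu_X$ be the distribution of a uniformly random row of $X$, and let $\Lambda_X$ be the distribution of a uniformly random column. The algorithm is given in Figure~\ref{fig:estimate}.

\begin{figure}[ht!]
\begin{framed}
\noindent Procedure $\Estimate(\mu,\calP,\eps,s,q)$

\smallskip
\noindent\textbf{Input:} Access to $\mu$, and $\calP,\eps,s,q$ as in Theorem~\ref{thm:main}.\\
\textbf{Output:} An estimate of $\dem(\mu,\calP)$.
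\begin{enumerate}
\item Set $t=\lceil20s/\eps\rceil$, $r=2q^3t^4$, $m=9t^2\cdot2^r$ and $\ell=9t^2\cdot2^m$.
\item Draw $m$ samples from $\mu$, and regard them as the rows of a matrix $\bX\in\zo^{m\times n}$.
\item Read $\ell$ columns of $\bX$, chosen uniformly and independently. Let $\widetilde{\bLambda}$ be their empirical distribution over $\zo^m$.
\item Choose a matrix $\bY\in\zo^{m\times n}$ that minimizes $\dtv(\Lambda_{\bY},\widetilde{\bLambda})$.
\item\label{step:return} \textbf{Return} $\dem(\mu_{\bY},\calP)$.
\end{enumerate}
\end{framed}
\caption{The $\Estimate$ procedure.}\label{fig:estimate}
\end{figure}

The next two lemmas bound the errors caused by sampling the rows and by sampling the columns. They are proved in Sections~\ref{sec:rows} and~\ref{sec:columns}.

\begin{lemma}\label{lem:rows}
With probability at least $5/6$, we have $|\dem(\mu_{\bX},\calP)-\dem(\mu,\calP)|\le\eps/2+3/t$.
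\end{lemma}

\begin{lemma}\label{lem:columns}
With probability at least $5/6$, we have $|\dem(\mu_{\bY},\calP)-\dem(\mu_{\bX},\calP)|\le2/t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With probability at least $2/3$ both bounds hold, and then the error is at most $\eps/2+5/t\le\eps$. The number of queries is $m\ell=\exp(\exp(O(r)))$, and $r=O(q^3s^4/\eps^4)$.
\end{proof}

\subsection{Sampling the rows (Proof of Lemma~\ref{lem:rows})}\label{sec:rows}

\begin{proof}
Suppose first that $n\ge q^2$. For each $J\in[n]^r$, the projection $\mu_{\bX}|_J$ is the empirical distribution of $m$ independent samples from $\mu|_J$. Lemma~\ref{lem:empirical} gives $\Ex[\Delta_r(\mu,\mu_{\bX})]\le\frac12\sqrt{2^r/m}=\frac1{6t}$. By Markov's inequality, $\Delta_r(\mu,\mu_{\bX})\le1/t$ with probability at least $5/6$. Fix an outcome $X$ for which this holds.

Let $\tau\in\calP$ be closest to $\mu$, and let $\tau'$ be given by Lemma~\ref{lem:repair} with $\mu'=\mu_X$. Since $\Delta_q(\tau,\tau')\le3/t<\frac1{6s}$, Lemma~\ref{lem:tester} gives $\dem(\tau',\calP)\le\eps/2$. Therefore
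\[
\dem(\mu_X,\calP)\le\dem(\mu_X,\tau')+\frac\eps2\le\dem(\mu,\calP)+\frac3t+\frac\eps2.
\]
Exchanging the roles of $\mu$ and $\mu_X$ gives the other direction.

If $n<q^2$, then $n<r$, and Lemma~\ref{lem:empirical} applied to $\mu$ itself gives $\Ex[\dtv(\mu,\mu_{\bX})]\le\frac1{6t}$. So $\dem(\mu,\mu_{\bX})\le1/t$ with probability at least $5/6$, and \eqref{eq:lipschitz} completes the proof.
\end{proof}

\subsection{Sampling the columns (Proof of Lemma~\ref{lem:columns})}\label{sec:columns}

\begin{proof}
Condition on $\bX=X$. Lemma~\ref{lem:empirical} gives $\Ex[\dtv(\widetilde{\bLambda},\Lambda_X)]\le\frac12\sqrt{2^m/\ell}=\frac1{6t}$, so $\dtv(\widetilde{\bLambda},\Lambda_X)\le1/t$ with probability at least $5/6$. Since $X$ is one of the candidates for $\bY$, in this case $\dtv(\Lambda_{\bY},\Lambda_X)\le2/t$.

We can then match $n\sum_{w}\min\{\Lambda_{\bY}(w),\Lambda_X(w)\}\ge(1-2/t)n$ columns of $\bY$, one to one, with identical columns of $X$. Extend this matching to a permutation of the columns of $\bY$. After the permutation, which does not change $\dem(\mu_{\bY},\calP)$, each row of $\bY$ differs from the same row of $X$ on at most a $2/t$ fraction of the indices. Hence $\dem(\mu_{\bY},\mu_X)\le2/t$, and the lemma follows from \eqref{eq:lipschitz}.
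\end{proof}

\begin{remark}
Like the theorem of~\cite{CFGLMS25}, Theorem~\ref{thm:main} bounds queries and not running time. Step~\ref{step:return} can be approximated by a finite search, of size depending on $n$, that uses only the tester. Let $\calP'$ consist of the distributions whose probabilities are multiples of $1/(t2^n)$ and which the tester accepts with probability at least $1/2$. Every member of $\calP'$ is within $\eps/2$ of $\calP$. Every member of $\calP$ can be rounded to a member of $\calP'$ at variation distance at most $1/t$, because such rounding changes the acceptance probability by at most $s/t\le1/20$. So using $\calP'$ in Step~\ref{step:return} adds at most $\eps/2$ to the error.
\end{remark}

\begin{thebibliography}{CFGLMS25}

\bibitem[BCCFM26]{BCCFM26}
M.~Bernasconi, M.~Castiglioni, A.~Celli, G.~Farina and G.~Malavolta.
A subsampling theorem for constraint satisfaction problems with large arity.
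arXiv:2608.00203, 2026.

\bibitem[BGK23]{BGK23}
M.~Berta, L.~Gavalakis and I.~Kontoyiannis.
A third information-theoretic approach to finite de Finetti theorems.
arXiv:2304.05360, 2023.

\bibitem[BH13]{BH13}
F.~G.~S.~L. Brand\~ao and A.~W. Harrow.
Quantum de Finetti theorems under local measurements with applications.
In \emph{STOC}, 2013.

\bibitem[CFGLMS25]{CFGLMS25}
S.~Chakraborty, E.~Fischer, A.~Ghosh, A.~Levi, G.~Mishra and S.~Sen.
Testing vs estimation for index-invariant properties in the Huge Object model.
In \emph{STOC}, 2025. arXiv:2412.02235.

\bibitem[CFGMS23]{CFGMS23}
S.~Chakraborty, E.~Fischer, A.~Ghosh, G.~Mishra and S.~Sen.
Testing of index-invariant properties in the Huge Object model.
In \emph{COLT}, 2023. arXiv:2207.12514.

\bibitem[CH21]{CH21}
A.~Coja-Oghlan and M.~Hahn-Klimroth.
The cut metric for probability distributions.
\emph{SIAM Journal on Discrete Mathematics}, 2021. arXiv:1905.13619.

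\bibitem[CS26]{CS26}
G.~Carenini and C.~Seth.
Testing implies distance estimation with polynomial loss.
arXiv:2611.04276, 2026.

\bibitem[CT06]{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Second edition, Wiley, 2006.

\bibitem[FF06]{FF06}
E.~Fischer and L.~Fortnow.
Tolerant versus intolerant testing for Boolean properties.
\emph{Theory of Computing}, 2006.

\bibitem[FN07]{FN07}
E.~Fischer and I.~Newman.
Testing versus estimation of graph properties.
\emph{SIAM Journal on Computing}, 2007.

\bibitem[GKS23]{GKS23}
L.~Gishboliner, N.~Kushnir and A.~Shapira.
Testing versus estimation of graph properties, revisited.
In \emph{APPROX/RANDOM}, 2023.

\bibitem[GR23]{GR23}
O.~Goldreich and D.~Ron.
Testing distributions of huge objects.
\emph{TheoretiCS}, 2023. arXiv:2212.12802.

\bibitem[GT03]{GT03}
O.~Goldreich and L.~Trevisan.
Three theorems regarding testing graph properties.
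\emph{Random Structures \& Algorithms}, 2003.

\bibitem[LS10]{LS10}
L.~Lov\'asz and B.~Szegedy.
Testing properties of graphs and functions.
\emph{Israel Journal of Mathematics}, 2010.

\bibitem[Mon08]{Mon08}
A.~Montanari.
Estimating random variables from random sparse observations.
\emph{European Transactions on Telecommunications}, 2008.

\bibitem[PRR06]{PRR06}
M.~Parnas, D.~Ron and R.~Rubinfeld.
Tolerant property testing and distance approximation.
\emph{Journal of Computer and System Sciences}, 2006.

\bibitem[RT12]{RT12}
P.~Raghavendra and N.~Tan.
Approximating CSPs with global cardinality constraints using SDP hierarchies.
In \emph{SODA}, 2012.

\end{thebibliography}

\end{document}
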